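\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mcal}{\mathcal}

\title{The Minimal Model Program creates no critical points}
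\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal Model Program, adjoint rings, deformations, Mori chambers}
\subjclass[2020]{14E30, 14D15, 14J45}

\begin{document}

\begin{abstract}
We prove that if one runs the Minimal Model Program on a smooth projective family, then the map to the base remains surjective on Zariski tangent spaces, in any dimension and whatever singularities appear. The same holds on the spectra of localised adjoint rings. It follows that every flip, and every wall of the chamber decomposition of the adjoint cone, deforms to first order in every direction of the base. For Fano manifolds this answers the infinitesimal form of a question of de Fernex and Hacon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we ask what remains of the smoothness of a family after one runs the Minimal Model Program on it. The fibres become singular, and their singularities may jump. We prove that one thing survives any number of steps: the map to the base stays surjective on Zariski tangent spaces. A version of this statement for adjoint rings forces flips and walls to deform to first order.

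Our starting point is the work of Corti and Lazi\'c \cite{CL13}. They read off the foundational theorems of the Program from one object, the coarsest subdivision of the support of an adjoint ring on whose cones all asymptotic orders of vanishing are linear. For a single variety much more is now known: abundance and the existence of minimal models have been announced in \cite{Ope26a,Ope26b}, and Hashizume \cite{Has26} has shown that every Minimal Model Program of a klt pair with big boundary terminates. It is much less clear how the subdivision varies in a family. The graded pieces of an adjoint ring have constant dimension, by Siu's invariance of plurigenera \cite{Siu98} and its extensions, but the subdivision depends on the multiplication.

Wi\'sniewski \cite{Wis91,Wis09} proved that the nef cone is constant in a smooth family of Fano manifolds. For $\Q$-factorial terminal Fano varieties, de Fernex and Hacon \cite{dFH11} proved that the movable and pseudoeffective cones are constant. They asked whether the whole Mori chamber decomposition is constant, and showed that it is in dimension at most $3$, and in dimension $4$ in the Gorenstein case. Totaro \cite{Tot12} found singular counterexamples, in which a flip of the special fibre deforms to an isomorphism. Choi, Li and Zhou \cite{CLZ25} prove constancy over a dense open set, after a base change, for families of Fano type. As far as we know, the question is open for smooth families. The difficulty is that Wi\'sniewski's argument needs the variety being flipped to be smooth, and this can fail after one step.

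To state our results, let $X$ be a scheme of finite type over a variety $T$, and let $t\in T$. A covector $\xi\in\m_t/\m_t^2$ is \emph{critical for $X$} if it maps to zero in $\m_x/\m_x^2$ for some point $x\in X$ over $t$. It is \emph{critical for a log smooth pair $(Y,\Delta)$} if it is critical for $Y$ or for some stratum of $\Supp\Delta$. We write $(X,\Delta_X)\leq(Y,\Delta)$ if $X$ and $Y$ are birational over $T$ and
\[
q^*(K_X+\Delta_X)\leq p^*(K_Y+\Delta)
\]
on a common resolution. This holds after any sequence of flips, flops and divisorial contractions over $T$, with or without scaling \cite[Lemma~3.38]{KM98}.

\begin{thm}\label{thm:A}
Let $(Y,\Delta)$ be a log smooth klt pair and $(X,\Delta_X)$ a pair, both projective over a variety $T$, such that $(X,\Delta_X)\leq(Y,\Delta)$.
\begin{enumerate}
\item Every covector which is critical for $X$ is critical for $(Y,\Delta)$.
\item Let $g\colon X\to Z$ be a birational morphism over $T$ onto a normal variety, such that $-(K_X+\Delta_X)$ is $g$-ample. Every covector which is critical for the centre of $g$ is critical for $(Y,\Delta)$.
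\end{enumerate}
\end{thm}

The centre of $g$ is the image of its exceptional locus, with any of the scheme structures of Definition~\ref{dfn:centre}. Part (1) is obvious if $Y\dashrightarrow X$ is a morphism. Its content is that it holds across flips, where no map of tangent spaces is available.

\begin{cor}\label{cor:A}
Let $X$ and $Y$ be birational smooth varieties.
\begin{enumerate}
\item Assume that $X$ and $Y$ are projective and birational over a smooth variety $T$, and that $K_X$ is nef over $T$. If $Y\to T$ is a smooth morphism, then so is $X\to T$.
\item Assume that $X$ and $Y$ are projective and that $(X,0)\leq(Y,0)$. A holomorphic $1$-form which has no zeros on $Y$ has no zeros on $X$.
\end{enumerate}
\end{cor}

Thus a singular fibre of a relative minimal model with smooth total space cannot be removed by any birational modification over the same base. For the structure of good minimal models carrying $1$-forms without zeros, see \cite{HWZ24}.

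Our second theorem concerns the subdivision of Corti and Lazi\'c. Let $D$ be a $\Q$-effective $\Q$-divisor and $E$ a divisor on a smooth projective variety. We say that $E$ \emph{crosses a wall at $D$} if there is no $\varepsilon>0$ such that the segment $[D-\varepsilon E,D+\varepsilon E]$ consists of $\R$-effective divisors and all asymptotic orders of vanishing are linear on it.

\begin{thm}\label{thm:B}
Let $(Y,\Delta)\to T$ be a smooth family of klt pairs over a smooth affine variety. Let $A$ be an ample $\Q$-divisor on $Y$ such that $D=K_Y+\Delta+A$ is $\Q$-effective, and let $E$ be any divisor on $Y$. Let $T'\subseteq T$ be the scheme-theoretic image of the wall scheme $C(D,E)$ of Definition~\ref{dfn:wall}. Then:
\begin{enumerate}
\item a point $t$ lies in $T'$ if and only if $E_t$ crosses a wall at $D_t$;
\item the map $C(D,E)\to T$ is surjective on Zariski tangent spaces at every point, so $T'$ has the same tangent space as $T$ at each of its points;
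\item if $C(D,E)$ or $T'$ is reduced at one of its points, then $T'=T$.
\end{enumerate}
\end{thm}

In a family of Fano manifolds, a small positive multiple of any divisor has the form $K_Y+A$. Hence Theorem~\ref{thm:B} applies to every wall of the Mori chamber decomposition: the locus where a given wall exists is empty, is the whole base, or is nowhere reduced. We expect that the last case does not occur.

\begin{con}\label{con}
In Theorem~\ref{thm:B}, either $T'=\emptyset$ or $T'=T$.
\end{con}

This would settle the question of de Fernex and Hacon for Fano manifolds. We have not proved it: our theorems give deformation to first order in general, and deformation over the whole base only under the reducedness hypothesis. Example~\ref{exa:Totaro} shows what is left to exclude.

Several of our tools are borrowed. Viewing a flip as a variation of $\C^*$-quotients is due to Reid and to Thaddeus \cite{Tha96}, and the torus action on the spectrum of a multigraded ring is the subject of Hu and Keel \cite{HK00}. The order $\leq$ is the one studied by Kawamata \cite{Kaw02}. Combining a Koszul complex with a vanishing theorem is the method of the algebraic proof of Skoda's theorem \cite[\S9.6]{Laz04}. What we add is a comparison of two Koszul complexes, Lemma~\ref{lem:koszul}, and the observation that negativity of the canonical class cancels the logarithmic poles which come from the torus.

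\section{Notation and conventions}

We work over $\C$. Varieties are irreducible and quasi-projective, and points are closed. In a \emph{pair} $(X,\Delta_X)$, the variety $X$ is normal, $\Delta_X$ is an effective $\Q$-divisor, and $K_X+\Delta_X$ is $\Q$-Cartier. Canonical divisors of birational varieties are always the divisors of one and the same rational form. We regard $H^0(X,D)$ as a subspace of the function field $k(X)$.

A \emph{smooth family of klt pairs} is a log smooth klt pair $(Y,\Delta)$ with a smooth projective morphism onto a smooth variety $T$, having connected fibres of positive dimension, such that all strata of $\Supp\Delta$ are smooth over $T$. In this case no nonzero covector is critical for $(Y,\Delta)$.

Let $(Y,\Delta)$ be any log smooth pair over $T$ and put $B=\Supp\Delta$. A $1$-form on $Y$ vanishes at $y$ as a section of $\Omega^1_Y(\log B)$ exactly when its restriction to the smallest stratum through $y$ vanishes at $y$. Hence the class of $\tau\in\m_t$ is not critical for $(Y,\Delta)$ if and only if $d\tau$ has no zeros along $Y_t$ as a section of $\Omega_Y^1(\log B)$.

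A \emph{geometric valuation} of a variety $W$ is a positive multiple of the order of vanishing along a prime divisor on a normal variety which is proper and birational over $W$. If a valuation $v$ has a centre on $Y$, and $D$ is a Cartier divisor on $Y$, then $v(D)$ is the value of $v$ on a local equation of $D$ at that centre; we extend this by linearity. The asymptotic order of vanishing of an $\R$-effective divisor $D$ on a projective variety is
\[
o_v(D)=\inf\{v(D')\mid D\sim_\R D'\geq0\}.
\]
It is a convex function of $D$.

We use three known theorems. The first is the vanishing theorem of Grauert and Riemenschneider \cite[Theorem~4.3.9]{Laz04}.

\begin{thm}\label{thm:GR}
Let $\pi\colon V\to W$ be a projective, surjective and generically finite morphism, with $V$ smooth and $W$ affine. Then $H^i(V,\omega_V)=0$ for $i>0$.
\end{thm}

The second is finite generation \cite{BCHM,CaL12}, in the form of \cite[Theorem~8.1]{CL13}. Recall that finite generation of a divisorial ring can be checked on a Veronese subring of finite index \cite[Lemma~3.1]{CL13}.

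\begin{thm}\label{thm:fg}
Let $X$ be projective over a normal affine variety $Z$, and let $(X,\Delta_1),\dots,(X,\Delta_r)$ be klt pairs with all $\Delta_i$ big over $Z$. Then the ring $\bigoplus_{n_i\geq0}H^0\bigl(X,\sum n_i(K_X+\Delta_i)\bigr)$ is finitely generated.
\end{thm}

The third is the invariance of log plurigenera \cite[Theorem~4.2]{HMX18}. We need it only for Theorem~\ref{thm:B}(1).

\begin{thm}\label{thm:Siu}
Let $(Y,\Delta)\to T$ be a smooth family of klt pairs, and $m$ a positive integer such that $m\Delta$ is integral. Then $h^0\bigl(Y_t,m(K_{Y_t}+\Delta_t)\bigr)$ does not depend on $t$.
\end{thm}

\section{A consequence of vanishing}

A $1$-form $\alpha$ on a smooth variety $V$ of dimension $d$ gives a complex $(\Omega_V^\bullet,\alpha\wedge)$ in degrees $0,\dots,d$. Every $\sigma\in H^0(V,\omega_V)$ has a class in its $d$-th hypercohomology group.

\begin{lem}\label{lem:koszul}
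Let $\pi\colon V\to W$ be as in Theorem~\ref{thm:GR}, and $d=\dim V$. Let $J\subseteq\OO(W)$ be an ideal, and let $\alpha\in J\cdot H^0(V,\Omega_V^1)$. If the class of $\sigma\in H^0(V,\omega_V)$ in $\mathbb H^d\bigl(V,(\Omega_V^\bullet,\alpha\wedge)\bigr)$ is zero, then
\[
\sigma\in J\cdot H^0(V,\omega_V).
\]
\end{lem}

\begin{proof}
Write $\alpha=\sum_{i=1}^kx_i\alpha_i$ with $x_i\in J$ and $\alpha_i\in H^0(V,\Omega^1_V)$. Consider the exterior algebra
\[
\mcal A=\textstyle\bigwedge\bigl(\OO_Ve_1\oplus\dots\oplus\OO_Ve_k\oplus\Omega_V^1\bigr),
\]
graded so that the $e_i$ have degree $-1$ and $1$-forms have degree $1$. Let $\partial$ be the $\OO_V$-linear odd derivation of $\mcal A$ which kills $1$-forms and sends $e_i$ to $x_i$. The section $\theta=\sum e_i\wedge\alpha_i$ has degree $0$, it is central and nilpotent, and $\partial\theta=\alpha$. For every form $\gamma$ we therefore have
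\[
\partial\bigl(\exp(\theta)\wedge\gamma\bigr)=\exp(\theta)\wedge\alpha\wedge\gamma.
\]
In other words, multiplication by $\exp(\theta)$ is a morphism of complexes $(\Omega_V^\bullet,\alpha\wedge)\to(\mcal A,\partial)$.

The differential $\partial$ preserves the number of factors from $\Omega^1_V$. The part with $d$ such factors is thus a direct summand $\mcal K$ of $(\mcal A,\partial)$. It is the Koszul complex of $x_1,\dots,x_k$ with coefficients in $\omega_V$, placed in degrees $d-k,\dots,d$. The composite $(\Omega_V^\bullet,\alpha\wedge)\to\mcal K$ is the identity of $\omega_V$ in degree $d$, so the class of $\sigma$ in $\mathbb H^d(V,\mcal K)$ is zero. The terms of $\mcal K$ have no higher cohomology by Theorem~\ref{thm:GR}, hence
\[
\mathbb H^d(V,\mcal K)=H^0(V,\omega_V)\big/(x_1,\dots,x_k)H^0(V,\omega_V).\qedhere
\]
\end{proof}

\section{Torus bundles}\label{sec:torus}

Throughout this section $(Y,\Delta)$ is a log smooth klt pair which is projective over a variety $T$. We put $B=\Supp\Delta$, and write $K_Y=\ddiv\eta$ for a rational form $\eta$ of top degree.

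Let $M$ be a lattice with basis $m_1,\dots,m_r$, where $r=0$ is allowed, and let $\D\colon M\to\Div(Y)$ be a linear map. These data define the torus bundle
\[
\pr\colon P=\Spec_Y\bigoplus_{m\in M}\OO_Y\bigl(\D(m)\bigr)\chi^m\longrightarrow Y.
\]
If $g_m$ is an equation of $\D(m)$ on an open set, then $\chi^m/g_m$ is invertible over that set. Put
\[
\Theta=\eta\wedge d\log\chi^{m_1}\wedge\dots\wedge d\log\chi^{m_r}.
\]
Since $\eta\wedge d\log g_m=0$, we have
\begin{equation}\label{eq:div}
\ddiv_P\chi^m=\pr^*\D(m)\qquad\text{and}\qquad\ddiv_P\Theta=\pr^*K_Y.
\end{equation}

Let $v$ be a valuation of a finite extension of $k(P)$ which has a centre on $T$. It also has a centre on $Y$, by properness, and we define a linear function on $M$ by
\[
\beta_v(m)=v(\chi^m)-v\bigl(\D(m)\bigr).
\]
For every nonzero $s\in H^0(Y,\D(m))$ we have
\begin{equation}\label{eq:beta}
v(s\chi^m)\geq\beta_v(m),
\end{equation}
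with equality if $s$ generates $\OO_Y(\D(m))$ at the centre of $v$.

All our results follow from the next criterion.

\begin{thm}\label{thm:criterion}
Let $W$ be a normal variety over $T$, with a dominant and generically finite rational map $W\dashrightarrow P$ over $T$. Assume that there are an integer $\ell>0$ and a function $\varphi\in k(W)^*$ such that:
\begin{enumerate}
\item[(a)] the rational $\ell$-canonical form $\varphi\,\Theta^{\otimes\ell}$ has no zeros along prime divisors of $W$;
\item[(b)] for every geometric valuation $v$ of $W$, the number
\[
h(v)=v(\varphi)+\ell\,v(K_Y+\Delta)
\]
is nonnegative, and it is positive if $\beta_v\neq0$.
\end{enumerate}
Then every covector which is critical for $W$ is critical for $(Y,\Delta)$.
\end{thm}

\begin{proof}
Suppose that $w\in W$ lies over $t$, that $\tau\in\m_t$ pulls back to an element of $\m_w^2$, and that the class of $\tau$ is not critical for $(Y,\Delta)$. After shrinking $T$, the form $d\tau$ is a nowhere vanishing section of $\Omega_Y^1(\log B)$. We may also assume that $W$ is affine, and we regard $\m_w$ as an ideal of $\OO(W)$.

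\emph{Step 1.} Let $\mcal E$ be the $\OO_Y$-module of rational $1$-forms on $P$ which is locally generated by $\Omega_Y^1(\log B)$ and the forms $d\log(\chi^m/g_m)$. It does not depend on the choice of the $g_m$. It is locally free of rank $d=\dim P$, it contains $\Omega^1_Y(\log B)$ as a subbundle, and
\[
\det\mcal E=\OO_Y(K_Y+B)\,\Theta.
\]
In particular $d\tau$ is a nowhere vanishing section of $\mcal E$.

Choose $\psi$ in an algebraic closure of $k(W)$ with $\psi^\ell=\varphi$. Let $\pi\colon V\to W$ be a projective morphism from a smooth variety with function field $k(W)(\psi)$, such that the induced map $p\colon V\to Y$ is a morphism. Let $G$ be the reduced divisor whose support is the union of the supports of $p^*B$ and of the divisors $\ddiv_V\chi^m-p^*\D(m)$ for $m\in M$. After blowing up, we may assume that $G$ has simple normal crossings.

Pulling back forms gives a map $p^*\mcal E\to\Omega_V^1(\log G)$. Since $\Omega^i_V(\log G)(-G)\subseteq\Omega_V^i$ for every $i$, we obtain a morphism of complexes
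\begin{equation}\label{eq:complexes}
\Bigl(\textstyle\bigwedge^\bullet p^*\mcal E\otimes\OO_V(-G),\,d\tau\wedge\Bigr)\longrightarrow\bigl(\Omega_V^\bullet,\,d\tau\wedge\bigr).
\end{equation}
The complex on the left is exact, because $d\tau$ has no zeros as a section of $p^*\mcal E$.

\emph{Step 2.} We claim that $\sigma=\psi\Theta$ is a global section of $\det p^*\mcal E\otimes\OO_V(-G)$. This says that the integral divisor $\ddiv\psi+p^*(K_Y+B)$ is at least $G$. Let $v$ be the order of vanishing along a prime divisor of $V$; it restricts to a geometric valuation of $W$. The coefficient in question is
\[
\tfrac1\ell h(v)+v(B-\Delta).
\]
The first summand is nonnegative by (b), and positive if $\beta_v\neq0$. The second is nonnegative, and it is positive along the components of $p^*B$ because $\lfloor\Delta\rfloor=0$. The coefficient is therefore a nonnegative integer, which is positive along every component of $G$. This proves the claim.

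By \eqref{eq:complexes}, the form $\sigma$ is regular on $V$ and its class in $\mathbb H^d\bigl(V,(\Omega_V^\bullet,d\tau\wedge)\bigr)$ is zero. As $\tau\in\m_w^2$, we have $d\tau\in\m_w\cdot H^0(V,\Omega_V^1)$. Lemma~\ref{lem:koszul} gives
\[
\sigma=\sum x_i\sigma_i\qquad\text{with }x_i\in\m_w\text{ and }\sigma_i\in H^0(V,\omega_V).
\]

\emph{Step 3.} Dividing by $\sigma$ and taking the trace from $k(V)$ to $k(W)$, we get
\[
\deg\pi=\sum x_i\Tr(\sigma_i/\sigma).
\]
We reach a contradiction once we know that the functions $\Tr(\sigma_i/\sigma)$ are regular on $W$. Let $F\subset W$ be a prime divisor. The morphism $\pi$ is finite over its generic point. If $F'\subset V$ is a prime divisor which dominates $F$, with ramification index $e$, then by (a)
\[
\ord_{F'}\sigma=\tfrac e\ell\ord_F\bigl(\varphi\,\Theta^{\otimes\ell}\bigr)+e-1\leq e-1.
\]
Thus $\sigma_i/\sigma$ has value greater than $-1$ for every extension of $\ord_F$ to $k(V)$. Its trace then has order greater than $-1$ along $F$, so it has no pole there. Since $W$ is normal, the trace is regular.
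\end{proof}

We record two elementary facts for later use.

\begin{lem}\label{lem:big}
Let $U$ be a normal quasi-affine variety such that $\OO(U)$ is finitely generated. Then $W=\Spec\OO(U)$ is normal, and $U$ is an open subset of $W$ whose complement has codimension at least $2$.
\end{lem}

\begin{proof}
Only the last assertion needs proof. If a prime divisor $F\subset W$ were disjoint from $U$, then a section of $\OO_W(F)$ with a pole along $F$ would be regular on $U$ but not on $W$.
\end{proof}

\begin{lem}\label{lem:graded}
Let $S$ be a finitely generated $M$-graded $\C$-algebra, with a morphism $\Spec S_0\to T$. Fix $0\neq e\in M$, and put $I=\sum_{k>0}S_{ke}S_{-ke}\subseteq S_0$. Then every covector which is critical for $\Spec S_0/I$ is critical for $\Spec S$.
\end{lem}

\begin{proof}
Let $\m_z\supseteq I$ be a maximal ideal of $S_0$. The ideal of $S$ generated by $\m_z$ and by all $S_{ke}$ with $k\neq0$ has $\m_z$ as its part of degree zero. It is therefore contained in a maximal ideal $\m_w$, and $\m_z^2+I\subseteq\m_w^2$. So a covector which vanishes at the point $z$ of $\Spec S_0/I$ also vanishes at $w$.
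\end{proof}

\section{Flips and minimal models}

\begin{dfn}\label{dfn:centre}
Let $g\colon X\to Z$ be as in Theorem~\ref{thm:A}(2). Let $E$ be a Weil divisor on $X$ which, locally over $Z$, is $\Q$-linearly equivalent to a positive rational multiple of $K_X+\Delta_X$. The \emph{centre} of $g$, with respect to $E$, is the subscheme of $Z$ defined by the ideal
\[
\sum_{k>0}g_*\OO_X(kE)\cdot g_*\OO_X(-kE)\subseteq\OO_Z.
\]
\end{dfn}

A point $z$ lies outside the centre exactly when some positive multiple of $E$ is principal near $g^{-1}(z)$. Since $-E$ is $g$-ample, this means that $g$ is an isomorphism over $z$. If $X$ is $\Q$-factorial and $g$ is an extremal contraction, then $E$ can be any Weil divisor which is negative on the contracted ray.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For (1), we apply Theorem~\ref{thm:criterion} with $M=0$. Let $W\subseteq X$ be an open set on which $\ell(K_X+\Delta_X)=-\ddiv\varphi$ for some $\ell$ and $\varphi$. The divisor of $\varphi\,\eta^{\otimes\ell}$ on $W$ is $-\ell\Delta_X$, which gives (a). Further,
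\[
h(v)=\ell\,v(K_Y+\Delta)-\ell\,v(K_X+\Delta_X)\geq0
\]
because $(X,\Delta_X)\leq(Y,\Delta)$, and $\beta_v=0$. This gives (b).

We now prove (2). Replace $Z$ by a small affine open set and $X$ by its preimage. Choose $\ell$ such that $\ell\Delta$ is integral, $L=\ell(K_X+\Delta_X)$ is Cartier, $-L$ is globally generated, and
\[
aE=L+\ddiv\phi
\]
for an integer $a>0$ and some $\phi\in k(X)^*$. Consider the ring
\[
S=\bigoplus_{k\in\Z}H^0(X,kE)\,y^k.
\]
Its part of nonpositive degree is finitely generated since $-E$ is ample. The pair $(X,\Delta_X)$ is klt since $(Y,\Delta)$ is, and every divisor is big over $Z$. So the part of nonnegative degree is finitely generated by Theorem~\ref{thm:fg}. Put $W=\Spec S$. By Lemma~\ref{lem:graded}, it suffices to show that $W$ satisfies the hypotheses of Theorem~\ref{thm:criterion}.

Take $M=\Z$ and $\D(1)=\ell(K_Y+\Delta)$. Define $W\dashrightarrow P$ by $\chi=y^a/\phi$, and put $\varphi=\chi^{-1}$. The ring $S$ is the ring of functions on a $\C^*$-bundle $U$ over the smooth locus of $X$, and $U$ is quasi-affine because $-E$ is ample. As in \eqref{eq:div}, the divisors of $\chi$ and of $\Theta=a\,\eta\wedge d\log y$ on $U$ are the pullbacks of $L$ and of $K_X$. The divisor of $\varphi\,\Theta^{\otimes\ell}$ is therefore the pullback of $-\ell\Delta_X$, and (a) follows from Lemma~\ref{lem:big}.

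Let $v$ be a geometric valuation of $W$. It has a centre on $Z$, hence on $X$. Choose $s\in H^0(X,-L)$ which generates $\OO_X(-L)$ at that centre, so that $v(s)=v(L)$. Since $s\chi^{-1}\in S$, we get
\[
0\leq v(L)-v(\chi)\leq\ell\,v(K_Y+\Delta)-v(\chi)=h(v).
\]
Finally $h(v)=-\beta_v(1)$, so $h(v)>0$ if $\beta_v\neq0$. This is (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
In (1), the Negativity Lemma gives $(X,0)\leq(Y,0)$. By Theorem~\ref{thm:A}(1), the morphism $X\to T$ is a submersion.

For (2), let $T$ be the common Albanese variety of $X$ and $Y$. The given form comes from an invariant form $\alpha$ on $T$, and it has a zero over $t$ exactly when the covector $\alpha(t)$ is critical. We conclude by Theorem~\ref{thm:A}(1).
\end{proof}

\begin{cor}\label{cor:flip}
Let $(Y,\Delta)\to T$ be a smooth family of klt pairs, and let $g\colon X\to Z$ be a flipping or divisorial contraction in any $(K_Y+\Delta)$-Minimal Model Program over $T$. The centre of $g$ maps to $T$ surjectively on Zariski tangent spaces. Each of its generically reduced irreducible components maps onto $T$.
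\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{thm:A}(2). A generically reduced component is smooth at a general point, and the map to $T$ is a submersion there. The component is therefore dominant, and it is proper over $T$.
\end{proof}

\begin{rem}
Conditions (a) and (b) pass from $W$ to any normal variety which is quasi-finite over $W$ and \'etale over it in codimension one. Hence, in the situation of Corollary~\ref{cor:flip}, the orbifold chart at any quotient singularity of $X$ is smooth over $T$. No assumption is needed on the singularities of the earlier models.
\end{rem}

\section{Walls of adjoint rings}

We keep the notation of Theorem~\ref{thm:B}. By Theorem~\ref{thm:fg}, we can fix $\ell\geq2$ such that $\ell\Delta$ is integral, $\ell A$ is very ample, and the ring $\bigoplus_{j\geq0}H^0(Y,j\ell D)$ is generated in degree one over $\OO(T)$. Its $\Proj$ is the ample model $X_D$ of $D$.

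Let $M$ be the lattice with basis $m_0,m_1,e$, and define $\D$ by
\[
\D(m_0)=\ell(K_Y+\Delta),\qquad\D(m_1)=\ell D,\qquad\D(e)=E.
\]
The ring of functions on the torus bundle $P$ is
\[
R=\bigoplus_{m\in M}H^0\bigl(Y,\D(m)\bigr)\chi^m.
\]
For $0\neq s\in H^0(Y,\ell D)$, let $S(s)$ be the localisation of $R$ at $s\chi^{m_1}$. The affine varieties $\Spec S(s)_0$ form an open cover of $X_D$.

\begin{dfn}\label{dfn:wall}
The \emph{wall scheme} $C(D,E)$ is the closed subscheme of $X_D$ defined on $\Spec S(s)_0$ by the ideal $\sum_{k>0}S(s)_{ke}\,S(s)_{-ke}$.
\end{dfn}

In other words, $C(D,E)$ is cut out by the products $ab$, where $a\in H^0(Y,j\ell D+kE)$ and $b\in H^0(Y,j\ell D-kE)$ for some $j,k>0$. For each $k$ it is enough to use large $j$.

\begin{thm}\label{thm:adjoint}
The ring $S=S(s)$ is finitely generated, and no nonzero covector is critical for $\Spec S$.
\end{thm}

\begin{proof}
If $m\in M_\Q$ is close to $m_1$, then $\frac1\ell\D(m)-(K_Y+\Delta)$ is ample. Hence $\frac1\ell\D(m)\sim_\Q K_Y+\Delta'$ for a klt pair $(Y,\Delta')$ with $\Delta'$ big over $T$. Let $\mcal C$ be a cone spanned by finitely many such $m$, with $m_1$ in its interior. By Theorem~\ref{thm:fg}, the part of $R$ with degrees in $\mcal C$ is finitely generated. Its localisation at $s\chi^{m_1}$ is $S$, so $S$ is finitely generated.

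We apply Theorem~\ref{thm:criterion} to $W=\Spec S$, with $\varphi=\chi^{-m_0}$. The variety $P$ is quasi-affine because $\D(m_1-m_0)$ is ample, and $S$ is the ring of functions on its open subset $\{s\chi^{m_1}\neq0\}$. By \eqref{eq:div}, the divisor of $\varphi\,\Theta^{\otimes\ell}$ on $P$ is $-\ell\pr^*\Delta$. So (a) follows from Lemma~\ref{lem:big}.

Let $v$ be a geometric valuation of $W$. Then $h(v)=-\beta_v(m_0)$, so there is nothing to prove if $\beta_v=0$. Assume that $\beta_v\neq0$. If $\D(m)$ is globally generated, then $\beta_v(m)\geq0$ by the equality case of \eqref{eq:beta}, as $v$ is nonnegative on $R$. Thus $\beta_v$ is nonnegative on the open cone of those $m\in M_\R$ for which $\D(m)$ is ample. Being nonzero, it is positive there, and in particular $\beta_v(m_1-m_0)>0$. On the other hand $s\chi^{m_1}$ is a unit of $S$, so $\beta_v(m_1)\leq0$ by \eqref{eq:beta}. Therefore
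\[
h(v)=\beta_v(m_1-m_0)-\beta_v(m_1)>0,
\]
which proves (b).
\end{proof}

The next lemma justifies the name of $C(D,E)$.

\begin{lem}\label{lem:wall}
Assume that $T$ is a point. Then $E$ crosses a wall at $D$ if and only if $C(D,E)\neq\emptyset$.
\end{lem}

\begin{proof}
Let $Y'\to Y$ resolve the base locus of $|\ell D|$, with fixed part $F$, and let $\phi\colon Y'\to X_D$ be the induced morphism. The pullback to $Y'$ of the zero divisor of a nonzero section $c\in H^0(Y,j\ell D)$ is $\phi^*\{c=0\}+jF$. Hence $o_v(\ell D)=v(F)$ for every geometric valuation $v$ of $Y$. Moreover, $c$ computes $o_v(j\ell D)$ if and only if it does not vanish identically on the image in $X_D$ of the centre of $v$.

Suppose that $C(D,E)=\emptyset$. Then finitely many products $ab$, with $a\in H^0(Y,j\ell D+kE)$ and $b\in H^0(Y,j\ell D-kE)$, have no common zero on $X_D$. Given $v$, one of these products computes $o_v(2j\ell D)$, so that
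\[
o_v(j\ell D+kE)+o_v(j\ell D-kE)\leq2\,o_v(j\ell D).
\]
By convexity, $o_v$ is linear on the segment with endpoints $D\pm\frac k{j\ell}E$. The shortest of these finitely many segments shows that $E$ does not cross a wall at $D$.

Conversely, suppose that $D\pm\varepsilon E$ are $\R$-effective and that all $o_v$ are linear on the segment between them. We may take $\varepsilon$ rational and so small that $A\pm\varepsilon E$ are ample. Let $z\in X_D$, and choose $v$ whose centre on $Y'$ is a point over $z$. The section rings of $D\pm\varepsilon E$ are finitely generated. So, for sufficiently divisible $j$, there are sections $a$ and $b$ of $j\ell(D\pm\varepsilon E)$ which compute $o_v$; see \cite[Theorem~3.5(4)]{CL13}. By linearity $ab$ computes $o_v(2j\ell D)$, hence it does not vanish at $z$. Thus $z\notin C(D,E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $t\in T$ and $k\in\Z$. The divisor $j\ell A+kE$ is very ample for $j\gg0$, and for all $j\geq1$ if $k=0$. Let $H$ be a general member of its linear system. Then $(Y,\Delta+\frac1{j\ell}H)$ is a smooth family of klt pairs over a neighbourhood of $t$, and
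\[
j\ell D+kE\sim j\ell\bigl(K_Y+\Delta+\tfrac1{j\ell}H\bigr).
\]
By Theorem~\ref{thm:Siu} and Grauert's theorem on base change,
\[
H^0(Y,j\ell D+kE)\otimes_{\OO(T)}k(t)=H^0(Y_t,j\ell D_t+kE_t).
\]
It follows that the fibre of $X_D$ over $t$ is $X_{D_t}$, and that the fibre of $C(D,E)$ is $C(D_t,E_t)$. As $C(D,E)$ is proper over $T$, part (1) follows from Lemma~\ref{lem:wall}.

Part (2) follows from Theorem~\ref{thm:adjoint} and Lemma~\ref{lem:graded}.

For (3), a scheme of finite type over $\C$ which is reduced at some point has a smooth point. By (2), the map from $C(D,E)$ or from $T'$ to $T$ is a submersion at such a point. Hence $T'$ contains a nonempty open subset of $T$, and so $T'=T$.
\end{proof}

\section{Examples}

\begin{exa}
Let $X=\{xy=z^2-t^2w^2\}\subset\PP^3\times\mathbb A^1$, and let $Y$ be a small projective resolution of its node. Then $Y\to\mathbb A^1$ is the smooth family in which $\PP^1\times\PP^1$ degenerates to $\mathbb F_2$. We have $(X,0)\leq(Y,0)$, and $t$ is indeed nonzero in the Zariski cotangent space of the node. However, $X$ is not locally trivial over $\mathbb A^1$, so Theorem~\ref{thm:A}(1) cannot be improved to local triviality.

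Now take $D=-K_Y$, whose ample model is $X$, and let $E$ be the strict transform of $\{x=z-tw=0\}$. The ideal of Definition~\ref{dfn:wall} is the maximal ideal of the node, so the wall does not deform even to first order. Here the contracted curve has degree zero against both $D$ and $K_Y$, and no positive multiple of $D$ has the form $K_Y+A$. Thus Theorem~\ref{thm:B} fails already on the boundary of the adjoint cone.
\end{exa}

\begin{exa}\label{exa:Totaro}
The following is the local model of the first example of \cite{Tot12}. Let $a>b\geq1$. Let $X$ be the total space of $\OO_{\PP^a}(-1)^{\oplus(b+1)}$, with homogeneous coordinates $x_0,\dots,x_a$ and fibre coordinates $y_0,\dots,y_b$, and put
\[
t=x_0y_0+\dots+x_by_b.
\]
The zero section lies in the fibre $t=0$ and can be flipped. The function $t$ has critical points on $X$ and none on the flipped variety, so flips can remove critical covectors. With respect to $E=\OO(-1)$, the centre of the contraction is a reduced point. By Corollary~\ref{cor:flip}, this flip never occurs in a Minimal Model Program of a smooth family.

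After the base change $t=s^2$, the centre becomes $\Spec\C[s]/(s^2)$, and neither it nor the total space has a nonzero critical covector. Our theorems do not exclude this flip. A proof of Conjecture~\ref{con} will have to use a consequence of smoothness which, unlike the absence of critical covectors, cannot be gained by a ramified base change.
\end{exa}

\end{document}
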